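\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}_0}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Tm}{T_{\rm mix}}

\title{Non-backtracking random walk without the transition matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Fitzner and
van der Hofstad for non-backtracking random walk (NBW) on $\Z^d$, for every
finite symmetric step set of size $m>2$. NBW is simple random walk read at a
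sequence of times that grows with asymptotic slope $m/(m-2)$. The theorem and
its covariance matrix then follow from the strong law and Donsker's theorem,
both applied to i.i.d.\ variables. We also derive their pointwise Fourier
bound for NBW on tori, by completing a square.
\end{abstract}

\section{Introduction}
A non-backtracking walk (NBW) moves at each step to a uniformly chosen
neighbor, excluding the vertex it has just left. Fitzner and van der Hofstad
\cite[Theorem 2.4 and Section 2.5]{FitHof13} proved that NBW on $\Z^d$
satisfies a functional central limit theorem (CLT), and that its limiting
covariance is $m/(m-2)$ times that of simple random walk (SRW), where $m$ is
the degree. Their proof finds the eigensystem of an $m\times m$ matrix in
Fourier space, deduces convergence of the finite-dimensional distributions
from products of such matrices, and obtains tightness from a formula for the
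second moment. We prove the same theorem without any of these steps. When the
backtracks of SRW are erased as they occur, the remaining path gains a step
with probability $(m-1)/m$ and loses one with probability $1/m$. Each step
of NBW therefore uses up $m/(m-2)$ steps of SRW on average, and this is the
only computation needed. For tori, the basic estimate in \cite{FitHof13} is a
pointwise bound on the Fourier transform of the $n$-step distribution. We
prove it from a scalar recursion, and recover from it their bound on the
uniform mixing time of the hypercube. No result of \cite{FitHof13} is used in
our proofs.

The Green's function of NBW on $\Z^d$ is computed by Madras and Slade
\cite[Section 5.3]{MadSla93}, and recurrence was settled by Kempton
\cite{Kemp16}. The coupling of NBW and SRW that we use is not new. Hermon
\cite[Proposition 1.1]{Herm19} describes it as well known, and uses it to show
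that the two walks are recurrent on the same regular graphs of degree at
least $3$. Jung and Markowsky \cite{JunMar19} prove this by erasing
backtracks. These are the closest precedents for Section \ref{sec-Zd}. Passing
a random time change through Donsker's theorem is also standard, see
\cite[Section 14]{Bill99}. Our contribution is the observation that the two
together give the full functional CLT, which we have not seen recorded. The
proof needs only a law of large numbers for the time change, and we prove
that law and the coupling from scratch.

The usual alternative to a spectral proof would be the martingale method of
Gordin and Lif\v{s}ic \cite{GorLif78}; see Kager \cite{Kage07} for martingale
arguments for related persistent walks. For NBW, the position plus $1/(m-2)$
times the last step is a martingale. To conclude from this, one has to compute
its conditional covariances, average them by the ergodic theorem for the chain
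of steps, and invoke the functional CLT for martingales. The proof below has
no covariance computation and quotes no limit theorem for dependent variables.
Unlike the spectral and martingale arguments just described, it does not use
translation invariance to pass from SRW to NBW. Finally, the recursion behind
our bound on tori is classical. Alon, Benjamini, Lubetzky and Sodin
\cite{AloBenLubSod07} solve it by Chebyshev polynomials to find mixing rates,
whereas we estimate it without solving it.

Section \ref{sec-Zd} contains the proof of the functional CLT. Section
\ref{sec-tori}, which can be read independently, treats tori.

\section{Non-backtracking random walk on $\Z^d$}
\label{sec-Zd}

\subsection{The setting}
Fix a finite set $\V\subset\Z^d\setminus\{0\}$ with $\V=-\V$ and
$m=|\V|>2$. (For $m=2$, NBW moves along a straight line.) Two points are
\emph{neighbors} when their difference lies in $\V$. SRW starts at $0$ and has
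i.i.d.\ steps that are uniform on $\V$. These have mean zero and covariance
matrix
\[
  \mathbf{H}=\frac1m\sum_{x\in\V}xx^T .
\]
In the nearest-neighbor case, $d\geq2$, $m=2d$ and $\mathbf{H}=\mathbf{I}/d$.

An \emph{$n$-step NBW} is a sequence $(\omega_0,\ldots,\omega_n)$ with
$\omega_0=0$, in which consecutive points are neighbors and
$\omega_{i+2}\neq\omega_i$ for all $i$. A random sequence
$\omega=(\omega_j)_{j\geq0}$ has the \emph{law of NBW} when
$(\omega_0,\ldots,\omega_n)$ is uniform on the $n$-step NBWs for every $n$.
Throughout, we write
\[
  c=\frac{m}{m-2}.
\]

\subsection{The backtrack-erased walk}
Let $\tree$ be the tree whose vertices are the finite NBWs, each joined to its
one-step extensions, with root the $0$-step walk. The root has $m$ children,
and every other vertex has a parent and $m-1$ children. If a vertex of
$\tree$ is a walk ending at $x$, then its $m$ neighbors in $\tree$ end at the
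$m$ neighbors of $x$, one at each.

Let $(W_n)_{n\geq0}$ be SRW on $\tree$ started at the root. Write $S_n$ for
the endpoint of the walk $W_n$, and $L_n$ for its number of steps. Given
$W_0,\ldots,W_n$, the point $S_{n+1}$ is a uniform neighbor of $S_n$, so that
$(S_n)_{n\geq0}$ is SRW on $\Z^d$. (The walk $W_n$ is what remains of
$(S_0,\ldots,S_n)$ after erasing backtracks.) We read $S$ at the times
\[
  \tau_j=\sup\{n\colon L_n=j\},\qquad j\geq0 .
\]

\begin{lemma}[NBW as a time change of SRW]
\label{lem-coupling}
Almost surely, every $\tau_j$ is finite and $\tau_j/j\to c$. The sequence
$(S_{\tau_j})_{j\geq0}$ has the law of NBW.
\end{lemma}

\begin{proof}
Mark one neighbor of each vertex of $\tree$: its parent or, for the root, a
fixed child. Put $\eta_n=-1$ if $W_n$ is the marked neighbor of $W_{n-1}$, and
$\eta_n=1$ otherwise. Given the past, $\eta_n=-1$ has probability $1/m$, so the
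$\eta_n$ are i.i.d.\ with mean $1-2/m=1/c>0$. Moreover,
\[
  L_n-L_{n-1}\geq\eta_n,\qquad\text{with equality when }L_{n-1}>0 .
\]
By the strong law, $L_n\to\infty$ almost surely. Equality then holds for all
large $n$, so that $L_n/n\to1/c$. Since $L$ starts at $0$ and has steps
$\pm1$, every $\tau_j$ is finite. Since $\tau_j\geq j$, we get
$j/\tau_j=L_{\tau_j}/\tau_j\to1/c$.

After time $\tau_i$ we have $L_n>i$, so $W$ stays among the descendants of
$W_{\tau_i}$. For $i<j$, the walk $W_{\tau_i}$ is thus an initial segment of
$W_{\tau_j}$, which shows that
\[
  W_{\tau_j}=(S_{\tau_0},\ldots,S_{\tau_j}).
\]
An automorphism of the tree $\tree$ that fixes the root preserves the law of
$W$, and changes neither $L$ nor $\tau_j$. These automorphisms act transitively
on generation $j$. Hence $W_{\tau_j}$ is uniform on generation $j$, which is
the set of $j$-step NBWs.
\end{proof}

\subsection{Central limit theorem}
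For $\omega$ with the law of NBW, let
$X_n(t)=\omega_{\lfloor nt\rfloor}/\sqrt n$ for $t\geq0$.

\begin{theorem}[Functional central limit theorem]
\label{thm-FCLT}
The processes $X_n$ converge weakly in $D([0,\infty),\R^d)$ to Brownian motion
with covariance matrix $\mathbf{H}m/(m-2)$. In the nearest-neighbor case, this
matrix is $\mathbf{I}/(d-1)$.
\end{theorem}

We use Donsker's theorem in the following form, see e.g.\
\cite[Section 4.3]{Whit02}. Let $S$ be a random walk in $\R^d$, started at $0$,
whose i.i.d.\ steps have mean zero and finite covariance matrix $\mathbf{H}$.
Extend $S$ to real times by linear interpolation and put
$Y_n(s)=S_{ns}/\sqrt n$. Then $Y_n$ converges weakly in $C([0,\infty),\R^d)$,
with the topology of locally uniform convergence, to a Brownian motion $Z$ with
covariance matrix $\mathbf{H}$.

\begin{proof}[Proof of Theorem \ref{thm-FCLT}]
By Lemma \ref{lem-coupling} we may take $\omega_j=S_{\tau_j}$, so that
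\[
  X_n(t)=Y_n(\tau_{\lfloor nt\rfloor}/n).
\]
Fix $T>0$. For each $\gamma>0$, there is an almost surely finite $K$ with
$|\tau_j-cj|\leq\gamma j+K$ for all $j$. Therefore
\[
  \Delta_n:=\sup_{t\leq T}|\tau_{\lfloor nt\rfloor}/n-ct|
  \leq\gamma T+(K+c)/n,
\]
and $\Delta_n\to0$ almost surely. For $\delta\in(0,1]$, let $w_\delta(f)$ be
the supremum of $\|f(s)-f(s')\|_2$ over $s,s'\in[0,cT+1]$ with
$|s-s'|\leq\delta$. For every $\vep>0$,
\[
  \prob\Big(\sup_{t\leq T}\|X_n(t)-Y_n(ct)\|_2\geq\vep\Big)
  \leq\prob(\Delta_n>\delta)+\prob(w_\delta(Y_n)\geq\vep).
\]
As $w_\delta$ is a continuous functional, the limit superior of the right-hand
side is at most $\prob(w_\delta(Z)\geq\vep)$. This tends to $0$ as
$\delta\downarrow0$, because $Z$ has continuous paths.

Thus $X_n-Y_n(c\,\cdot)$ tends to zero in probability, uniformly on bounded
intervals. It follows that $X_n$ has the same weak limit as $Y_n(c\,\cdot)$,
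namely $Z(c\,\cdot)$. This is a Brownian motion with covariance matrix
$c\mathbf{H}$. In the nearest-neighbor case,
$c\mathbf{H}=\frac{2d}{2d-2}\,\mathbf{I}/d=\mathbf{I}/(d-1)$.
\end{proof}

\subsection{Extension to other regular graphs}
The definitions of $\tree$ and of NBW make sense on any regular graph, and the
same argument transfers any continuous scaling limit from SRW to NBW:

\begin{theorem}[Transfer of scaling limits]
Let $G$ be a simple $m$-regular graph, $m\geq3$, whose vertices are points of
$\R^d$. Let $S$ be linearly interpolated SRW and $\omega$ be NBW on $G$, both
started at the same vertex. If $a_n>0$ and $(S_{nt}/a_n)_{t\geq0}$ converges
weakly in $C([0,\infty),\R^d)$ to a process $Z$, then
$(\omega_{\lfloor nt\rfloor}/a_n)_{t\geq0}$ converges weakly in
$D([0,\infty),\R^d)$ to $(Z(ct))_{t\geq0}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-coupling} uses only that each vertex has $m\geq 3$ neighbors. The
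proof of Theorem \ref{thm-FCLT}, with $a_n$ in place of $\sqrt n$, uses only that
lemma and the convergence of $Y_n$ to a continuous process.
\end{proof}

\section{NBW on tori}
\label{sec-tori}
We now prove the Fourier bound of \cite[Theorem 3.1]{FitHof13}, and then the
hypercube estimate of \cite[Theorem 3.5]{FitHof13}.

\subsection{Setting and pointwise bound}
Let $\mathbb{T}=(\Z/r\Z)^d$ with $r\geq2$, and let
$\V\subset\mathbb{T}\setminus\{0\}$ satisfy $\V=-\V$ and $m=|\V|\geq2$. Steps
with $x=-x$ are allowed. Define NBW as before, let $p_n$ be the law of
$\omega_n$, and let $D$ be the uniform distribution on $\V$. For
$k\in\frac{2\pi}{r}\{0,\ldots,r-1\}^d$, write
$\hat f(k)=\sum_{y\in\mathbb{T}}f(y)\e^{\ii k\cdot y}$. By symmetry,
$\hat D(k)\in[-1,1]$. We use $a\vee b$ for $\max\{a,b\}$.

\begin{theorem}[Pointwise bound on $\hat p_n(k)$]
\label{thm-torus}
For all $k$ and $n\geq1$,
\[
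  |\hat p_n(k)|\leq\big(|\hat D(k)|\vee(m-1)^{-1/2}\big)^{n-1}.
\]
\end{theorem}

The proof in the arXiv version of \cite{FitHof13} equates the operator norm of
the Fourier-space transition matrix with its spectral radius. That matrix is
not normal in general, and its operator norm is $m-1$ for every $k$, so this
step needs replacing. We use the following lemma instead:

\begin{lemma}[One-step bound]
\label{lem-step}
Let $x\in[-1,1]$, $u_0=1$, $u_1=x$ and
\begin{equation}
  \label{rec}
  (m-1)u_{n+1}=mxu_n-u_{n-1},\qquad n\geq1 .
\end{equation}
Then $|u_{n+1}|\leq|xu_n|\vee(m-1)^{-n/2}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
If $|x|=1$, then $u_n=x^n$ and the claim holds. Let $|x|<1$ and put
\[
  E_n=(m-1)u_{n+1}^2-mxu_nu_{n+1}+u_n^2 .
\]
For $n\geq1$, \eqref{rec} gives $E_n=u_n^2-u_{n+1}u_{n-1}$, which is the
classical Tur\'an determinant. Using \eqref{rec} once more,
$(m-1)E_n=E_{n-1}$. Since $E_0=1-x^2$, completing a square yields
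\[
  \frac{1-x^2}{(m-1)^n}=E_n
  =(1-x^2)u_{n+1}^2+(u_n-xu_{n+1})^2+(m-2)u_{n+1}(u_{n+1}-xu_n).
\]
If $|u_{n+1}|>|xu_n|$, then the last two terms are non-negative, and so
$u_{n+1}^2\leq(m-1)^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-torus}]
For $n\geq1$, append to NBW at time $n$ an independent step with law $D$. With
probability $1/m$ it returns to $\omega_{n-1}$, and otherwise it is a step of
NBW. Hence $p_n\star D=\frac1mp_{n-1}+\frac{m-1}{m}p_{n+1}$, where $\star$
denotes convolution. This shows that $u_n=\hat p_n(k)$ satisfies \eqref{rec}
with $x=\hat D(k)$, $u_0=1$ and $u_1=x$. Let $\rho=|x|\vee(m-1)^{-1/2}$. Then
$|u_1|\leq1$, and Lemma \ref{lem-step} gives
$|u_{n+1}|\leq\rho|u_n|\vee\rho^n$. By induction, $|u_n|\leq\rho^{n-1}$.
\end{proof}

\subsection{NBW on the hypercube}
Take $r=2$, $d=m$, and let $\V$ consist of the $m$ unit vectors. The
$\xi$-uniform mixing time is
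\[
  \Tm(\xi)=\min\Big\{n\colon\max_y\frac{p_n(y)+p_{n+1}(y)}2
  \leq(1+\xi)2^{-m}\Big\}.
\]

\begin{theorem}[Uniform mixing on the hypercube]
For $m\geq9$ and $0<\xi\leq1$,
\[
  \Tm(\xi)\leq\frac m2\log(8m/\xi)+2 .
\]
In particular, for each $\vep>0$ we have
$\Tm(\xi)\leq(1+\vep)\frac m2\log(2m/\xi)$ once $m\geq m_0(\vep)$.
\end{theorem}

\begin{proof}
Let $N=\lceil\frac m2\log(8m/\xi)\rceil$ and $n=N+1$. If $k$ has $j$ non-zero
coordinates, then $\hat D(k)=1-2j/m$. For $j=0$ we have $\hat p_n(k)=1$. For
$j=m$ we have $\hat p_n(k)=(-1)^n$, so that $\hat p_n(k)+\hat p_{n+1}(k)=0$.
Fourier inversion, Theorem \ref{thm-torus} and the symmetry
$j\leftrightarrow m-j$ give
\begin{align*}
  2^m\,\frac{p_n(y)+p_{n+1}(y)}2-1
  &\leq\sum_{j=1}^{m-1}\binom mj\Big[|1-2j/m|^N+(m-1)^{-N/2}\Big]\\
  &\leq2\big[(1+\e^{-2N/m})^m-1\big]+2^m(m-1)^{-N/2}.
\end{align*}
As $\e^{-2N/m}\leq\xi/(8m)$, the first term is at most
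$2(\e^{\xi/8}-1)\leq\xi/2$. As $m-1>\e^2$, the second is at most
$2^m\e^{-N}\leq(\xi/(2m))^{m/2}\leq\xi/2$. Thus $\Tm(\xi)\leq N+1$. The last
claim follows because $\frac m2\log4+2\leq\vep\frac m2\log(2m)$ for large $m$.
\end{proof}

\end{document}
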